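\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oL}{\overline{L}}

\title{Stability of periodic patterns without imposed symmetry:\\ a proof by eigenvalue interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic pattern in a translation invariant gradient system can be validated on a computer by adding phase conditions and unfolding parameters. Van den Berg and Blanco showed how such a validation also yields the Morse index, the nullspace and a spectral gap of the linearization. We give a shorter proof, which obtains all three at once. Truncations of the augmented derivative are Hermitian matrices whose inertia and gap are controlled by the contraction estimate. By Cauchy interlacing, deleting the two extra rows and columns lets at most two eigenvalues into the gap, and the translations account for both. The argument needs no second bordered operator, no additional estimate and no regularity theory for eigenfunctions. It recovers their results for the planar Swift-Hohenberg equation from a subset of the finite computations that they report.
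\end{abstract}

\section{Introduction}

Many models of pattern formation are gradient flows of an energy that does not depend on position. Their stationary patterns come in families of translates, and the linearization at a nonconstant pattern is singular. A stability proof must therefore separate the zero eigenvalues caused by translation from all other eigenvalues, including very small ones. In this paper we show that a counting argument achieves this.

We work with the Swift-Hohenberg equation~\cite{SH}
\begin{equation}\label{eq:SH}
 \partial_t u=-F(u),\qquad F(u):=(I+\Delta)^2u+\mu u-\gamma u^2+u^3,
\end{equation}
on $\Omega:=[-d_1,d_1]\times[-d_2,d_2]$ with periodic boundary conditions.

Computer-assisted existence proofs for such equations often show that a Newton-like map contracts near a numerical approximation~\cite{DLM}. Indices of the resulting solutions have been computed by homotopy arguments in~\cite{BW,BGLV}, where symmetries or boundary conditions exclude translations. Van den Berg and Blanco~\cite{BB} removed this restriction by means of a variational augmented system, and Blanco~\cite{Blanco} has since adapted their existence argument to localized patterns. We reprove the general stability theorem of~\cite{BB} (Theorem~\ref{th:stability} below) and its applications. The leading one is Theorem~1.1 of~\cite{BB}, stated here together with the gap from their Theorem~5.4.

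\begin{theorem}\label{th:intro}
Take $\mu=0.25$, $\gamma=1.6$, $d_1=d_2=15$ and $\nu=(1.08,1.08)$, and let $u_0$ be the trigonometric polynomial of \cite[Theorem~1.1]{BB}. Then~\eqref{eq:SH} has a real stationary solution $\tu$ within distance $4\times10^{-9}$ of $u_0$ in $\ell^1_\nu$, and every stationary solution close enough to $\tu$ is a translate of it. The functions $\partial_1\tu,\partial_2\tu$ form a basis of the nullspace of $DF(\tu)$. Exactly one eigenvalue of $DF(\tu)$ is negative, so $\tu$ is unstable. All nonzero eigenvalues have modulus at least $2.34\times10^{-3}$.
\end{theorem}

This statement concerns a specific array of Fourier coefficients, so its proof includes a finite computation. We take the outcome of that computation from~\cite{BB} and have not rerun it; Section~\ref{sec:results} lists exactly what is used. No lemma or theorem of~\cite{BB} is assumed, and all the analysis that leads from the finite inequalities to the theorem is proved below. The augmented system, the existence argument and the formulas for the bounds are those of~\cite{BB}, in condensed form. Our contribution is the stability proof and a scalar inequality that replaces one of their computer checks.

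The stability proof in~\cite{BB} borders $DF(\tu)$ with the exact translation modes and decomposes the spectrum of this second bordered operator. It needs an additional computer-assisted estimate $Z_Q$, a decay lemma for eigenfunctions, a homotopy of unbounded operators and a Schur test. A variant~\cite[Remark~3.10]{BB} avoids the second operator through a change of coordinates, but it still needs the decay lemma and the homotopy, and it gives no gap.

Our proof has two steps. First, the contraction estimate passes to every Fourier truncation of the augmented derivative. It shows that these matrices have a known number $p$ of negative eigenvalues and no eigenvalue in a known interval $(-g,g)$. Second, the truncations of $DF(\tu)$ arise from them by deleting two rows and columns. By interlacing, only the eigenvalues numbered $p-1$ and $p$ can lie in $(-g,g)$. Since translation invariance supplies two zero eigenvalues, it must supply these two. This determines the index, the nullspace and the gap.

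The ingredients are classical. The first step is a matrix version of the homotopy in~\cite{BW,BGLV,BB}, combined with the Neumann series estimate in~\cite[Theorem~3.8]{BB}. For interlacing see~\cite{HJ}, and for index counts under constraints see~\cite{Maddocks}. Arioli and Koch~\cite{AK} earlier combined bounds on eigenvalue counts with an exact eigenvalue coming from a continuous symmetry. What is new here, as far as we know, is the use of interlacing to extract all the spectral conclusions from the existence estimate alone.

Section~\ref{sec:setup} constructs the solution and Section~\ref{sec:stability} determines its stability. Section~\ref{sec:numerics} reduces the hypotheses to finite inequalities, Section~\ref{sec:results} treats the four patterns of~\cite{BB}, and Section~\ref{sec:conclusion} comments on the scope of the argument.

\section{Setting up the augmented system}\label{sec:setup}

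\subsection{Variational structure}\label{sec:variational}

Let $(u,v):=|\Omega|^{-1}\int_\Omega u\bar v\,dx$, with norm $\|\cdot\|_2$, and let $\tau_su:=u(\cdot+s)$. On real functions, $F$ is the gradient of
\[
 \mathcal{E}(u):=\frac1{|\Omega|}\int_\Omega \tfrac12\bigl((I+\Delta)u\bigr)^2+\tfrac\mu2u^2-\tfrac\gamma3u^3+\tfrac14u^4\,dx .
\]
Differentiating $\mathcal{E}(\tau_su)=\mathcal{E}(u)$ and $F(\tau_su)=\tau_sF(u)$ at $s=0$ gives, for smooth real $u$,
\begin{equation}\label{eq:invariance}
 (F(u),\partial_ju)=0,\qquad DF(u)\partial_ju=\partial_jF(u),\qquad j=1,2.
\end{equation}

As in~\cite{BB}, we pass from the spectrum to the dynamics by two standard results. If $DF(\tu)$ has a negative eigenvalue, then the stationary solution $\tu$ is unstable~\cite[Section~5.1]{Henry}. If it has none, and $\partial_1\tu,\partial_2\tu$ form a basis of its nullspace, then $\tu$ is stable and each solution starting near $\tu$ converges to a translate of $\tu$~\cite{Henry,PSZ}.

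\subsection{Fourier setting and the augmented system}

We identify $u=\sum_{n\in\Z^2}u_ne^{i\tilde n\cdot x}$, where $\tilde n_j:=\pi n_j/d_j$, with its sequence of coefficients. The operator $L:=(I+\Delta)^2+\mu I$ is diagonal, with entries $L_{nn}=(1-|\tilde n|^2)^2+\mu$. For $\nu_1,\nu_2>1$, the Banach algebra $\ell^1_\nu$ has the norm
\[
 \|u\|_\nu:=\sum_n|u_n|\,\nu_1^{|n_1|}\nu_2^{|n_2|}\ \ge\ \|u\|_2 ,
\]
and its elements are smooth functions. Let $X:=\C^2\times\ell^1_\nu$, where $\C^2$ has the norm $|\beta_1|+|\beta_2|$. Fix a real trigonometric polynomial $u_0$, put $w_0:=(0,u_0)$, and define for $w=(\beta,u)\in X$
\[
 \oF(w):=\begin{bmatrix}(u,\partial_1u_0)\\ (u,\partial_2u_0)\\ F(u)+\beta_1\partial_1u_0+\beta_2\partial_2u_0\end{bmatrix},
 \qquad
 D\oF(w)=\begin{bmatrix}0&0&(\,\cdot\,,\partial_1u_0)\\ 0&0&(\,\cdot\,,\partial_2u_0)\\ \partial_1u_0&\partial_2u_0&DF(u)\end{bmatrix}.
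\]
For real $u$, the infinite matrix $D\oF(w)$ is Hermitian.

Inequalities between vectors or matrices are meant entrywise. For $K\in\mathbb{N}^2$, let $I^K:=\{n:|n_1|\le K_1,\ |n_2|\le K_2\}$, and let $\pi^K$ be the projection that retains $\beta$ and the modes in $I^K$. Fix $N$ such that $L_N:=\min_{n\notin I^N}L_{nn}>0$. The approximate inverse is
\[
 A:=A^N+A^\infty ,
\]
where $A^N=\pi^NA^N\pi^N$ is a Hermitian matrix, and $A^\infty$ vanishes on the range of $\pi^N$ and divides each remaining mode by $L_{nn}$. The map $T(w):=w-A\oF(w)$ is smooth from $X$ to $X$, because $A^\infty$ cancels $L$ on the high modes.

\subsection{The contraction argument}

For $w=(\beta,u)$ let $[w]:=(|\beta_1|+|\beta_2|,\|u\|_\nu)^T$. For a bounded operator $S$ on $X$, let $[S]$ be the $2\times2$ matrix of the norms of its four blocks. Then $[Sw]\le[S][w]$ and $[SS']\le[S][S']$. Positive vectors $r,\chi\in\R^2$ define the box $\mathcal{B}_r:=\{w:[w-w_0]\le r\}$ and the norm $\|w\|_\chi:=\chi^T[w]$.

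\begin{theorem}\label{th:existence}
Let the vector $Y$ and the matrices $Z,W$ be nonnegative and satisfy, for all $w=(\beta,u)\in\mathcal{B}_r$,
\begin{equation}\label{eq:bounds}
 [T(w_0)-w_0]\le Y,\qquad [DT(w_0)]\le Z,\qquad [DT(w)-DT(w_0)]\le\|u-u_0\|_\nu W .
\end{equation}
Suppose that, for some $\theta<1$,
\begin{equation}\label{eq:radii}
 Y+\bigl(Z+\tfrac12r_2W\bigr)r<r,\qquad \chi^T(Z+r_2W)\le\theta\chi^T .
\end{equation}
Then $A^N$ is an invertible matrix, and $\oF$ has exactly one zero $\tw=(\tilde\beta,\tu)$ in $\mathcal{B}_r$. This zero is real, lies in the interior of $\mathcal{B}_r$, and satisfies
\begin{equation}\label{eq:theta}
 \|I-A\,D\oF(\tw)\|_\chi\le\theta .
\end{equation}
\end{theorem}

\begin{proof}
For $w\in\mathcal{B}_r$, integrating $DT$ along the segment from $w_0$ to $w$ gives
\[
 [T(w)-w_0]\le Y+\int_0^1(Z+tr_2W)r\,dt<r .
\]
Also $[DT(w)]\le Z+r_2W$, so $\|DT(w)\|_\chi\le\theta$. Thus $T$ is a contraction of $\mathcal{B}_r$ into its interior, and its fixed point $\tw$ satisfies~\eqref{eq:theta}. By~\eqref{eq:theta}, $A\,D\oF(\tw)$ maps onto $X$, so the square matrix $A^N$ is surjective and hence invertible. Therefore $A$ is injective, and the fixed points of $T$ are the zeros of $\oF$. Complex conjugation of $\beta$ and of the function $u$ preserves $\mathcal{B}_r$ and commutes with $\oF$, so $\tw$ is real by uniqueness.
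\end{proof}

\subsection{Vanishing of the unfolding parameters}

Let $M$ be the real $2\times2$ matrix with entries $M_{ij}:=(\partial_ju_0,\partial_i\tu)$.

\begin{lemma}\label{lem:unfolding}
In the setting of Theorem~\ref{th:existence}, suppose that $M$ is invertible. Then $F(\tu)=0$, and $\partial_1\tu,\partial_2\tu$ are linearly independent null vectors of $DF(\tu)$. Every real zero of $F$ close enough to $\tu$ in $\ell^1_\nu$ is a translate of $\tu$.
\end{lemma}

\begin{proof}
Pair the equation $F(\tu)+\sum_j\tilde\beta_j\partial_ju_0=0$ with $\partial_i\tu$. By~\eqref{eq:invariance} this gives $M\tilde\beta=0$. Hence $\tilde\beta=0$ and $F(\tu)=0$, and~\eqref{eq:invariance} gives $DF(\tu)\partial_j\tu=0$. A linear relation between $\partial_1\tu$ and $\partial_2\tu$ would be one between the rows of $M$.

The smooth map $(s,u)\mapsto\bigl((u,\tau_{-s}\partial_ju_0)\bigr)_{j=1,2}$ vanishes at $(0,\tu)$, where its derivative in $s$ is $M^T$. By the implicit function theorem, each real $u$ near $\tu$ has a translate $\tau_su$ orthogonal to $\partial_1u_0$ and $\partial_2u_0$, with $s\to0$ as $u\to\tu$. Since $\|\tau_su-\tu\|_\nu\le\|u-\tu\|_\nu+\|\tau_s\tu-\tu\|_\nu\to0$ and $\tw$ is an interior point, $(0,\tau_su)\in\mathcal{B}_r$ for $u$ close enough to $\tu$. If $F(u)=0$, this point is a zero of $\oF$, so $\tau_su=\tu$.
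\end{proof}

\section{Stability}\label{sec:stability}

Throughout this section the hypotheses of Theorem~\ref{th:existence} hold. The operator $H:=DF(\tu)$ is the sum of $L$ and multiplication by the bounded real function $3\tu^2-2\gamma\tu$. It is therefore self-adjoint on $\ell^2$, with the domain of $L$, is bounded below, and has compact resolvent. It commutes with complex conjugation, so its eigenvalues have the same multiplicities on real functions.

We write $\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $H$ or of a Hermitian matrix, repeated according to multiplicity, and set $\lambda_k:=-\infty$ for $k\le0$. Let $p$ be the number of negative eigenvalues of $A^N$, and let
\begin{equation}\label{eq:gap}
 g:=\Bigl(\|A\|_2+\frac{\theta}{1-\theta}\|A\|_\chi\Bigr)^{-1},
\end{equation}
where $\|A\|_2$ is the operator norm on the Hilbert space $\C^2\times\ell^2$. Each norm of $A$ in~\eqref{eq:gap} is the larger of $1/L_N$ and the corresponding norm of the matrix $A^N$.

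The next theorem contains the conclusions about $DF(\tu)$ in Lemma~3.4, Corollary~3.6 and Theorem~3.8 of~\cite{BB}, without their hypothesis on $Z_Q$.

\begin{theorem}\label{th:stability}
If $M$ is invertible, then $p\ge2$ and
\[
 \lambda_{p-2}(H)\le-g,\qquad \lambda_{p-1}(H)=\lambda_p(H)=0,\qquad \lambda_{p+1}(H)\ge g .
\]
Thus $\tu$ has Morse index $p-2$, the nullspace of $H$ is spanned by $\partial_1\tu$ and $\partial_2\tu$, and every nonzero eigenvalue of $H$ has modulus at least $g$.
\end{theorem}

For $K\ge N$, let $A_K$ and $B_K$ be the Hermitian matrices $\pi^KA\pi^K$ and $\pi^KD\oF(\tw)\pi^K$ on the range of $\pi^K$. The following lemma does not require $M$ to be invertible.

\begin{lemma}\label{lem:matrices}
The matrix $B_K$ has exactly $p$ negative eigenvalues, and it has no eigenvalue in $(-g,g)$.
\end{lemma}

\begin{proof}
The projection $\pi^K$ commutes with $A$ and has $\chi$-norm one. So $R:=I-A_KB_K$ is the truncation of $I-A\,D\oF(\tw)$, and $\|R\|_\chi\le\theta$ by~\eqref{eq:theta}. Hence the Hermitian matrices
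\[
 (1-t)A_K^{-1}+tB_K=A_K^{-1}(I-tR),\qquad 0\le t\le1,
\]
are all invertible, and their number of negative eigenvalues is constant. At $t=0$ this number is $p$, because $A_K$ is the direct sum of $A^N$ and a positive diagonal matrix.

Next, $B_K^{-1}-A_K=\sum_{k\ge1}R^kA_K$ has $\chi$-norm at most $\frac{\theta}{1-\theta}\|A\|_\chi$. This matrix is Hermitian, so its Euclidean norm equals its spectral radius, which is at most its $\chi$-norm. Therefore $\|B_K^{-1}\|_2\le1/g$.
\end{proof}

We use Cauchy's interlacing theorem~\cite[Section~4.3]{HJ}: if $P'$ is obtained from a Hermitian matrix $P$ by deleting $m$ rows and the corresponding columns, then $\lambda_k(P)\le\lambda_k(P')\le\lambda_{k+m}(P)$ for all $k$ up to the size of $P'$.

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Deleting the two rows and columns of $B_K$ that belong to $\beta$ leaves the truncation $H_K$ of $H$ to the modes in $I^K$. For large $K$, interlacing and Lemma~\ref{lem:matrices} give
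\[
 \lambda_{p-2}(H_K)\le\lambda_p(B_K)\le-g,\qquad \lambda_{p+1}(H_K)\ge\lambda_{p+1}(B_K)\ge g .
\]

As $K_1,K_2\to\infty$, we have $\lambda_k(H_K)\to\lambda_k(H)$ for each $k\ge1$. This is the usual Rayleigh-Ritz argument. The min-max principle~\cite[Section~XIII.1]{RS} gives $\lambda_k(H)\le\lambda_k(H_K)$. Conversely, let $V$ be the span of the first $k$ eigenfunctions of $H$. For $\phi\in V$ we have $\pi^K\phi\to\phi$ and $H\pi^K\phi\to H\phi$ in $\ell^2$, since $\pi^K$ commutes with $L$ and $H-L$ is bounded. So $\pi^KV$ has dimension $k$ for large $K$, and the largest Rayleigh quotient on it tends to $\lambda_k(H)$. By min-max again, $\limsup\lambda_k(H_K)\le\lambda_k(H)$.

We conclude that $\lambda_{p-2}(H)\le-g$ and $\lambda_{p+1}(H)\ge g$. Thus only $\lambda_{p-1}(H)$ and $\lambda_p(H)$ can lie in $(-g,g)$. By Lemma~\ref{lem:unfolding}, zero is an eigenvalue of multiplicity at least two. Hence $p\ge2$ and $\lambda_{p-1}(H)=\lambda_p(H)=0$.
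\end{proof}

\section{Rigorous numerics}\label{sec:numerics}

It remains to turn the bounds~\eqref{eq:bounds} and the invertibility of $M$ into finite conditions.

\subsection{The bounds}

Let $\oL(\beta,h):=(0,Lh)$. For a real trigonometric polynomial $f$ and $v\in\ell^1_\nu$, define
\[
 \Gamma(f,v)(\beta,h):=\bigl((h,\partial_1f),\ (h,\partial_2f),\ \beta_1\partial_1f+\beta_2\partial_2f+vh\bigr),
\]
so that $D\oF(w)=\oL+\Gamma(u_0,3u^2-2\gamma u)$. The Cauchy-Schwarz inequality and the algebra property give
\[
 [\Gamma(f,v)]\le C(f,v):=\begin{bmatrix}0&\sum_j\|\partial_jf\|_2\\ \sum_j\|\partial_jf\|_\nu&\|v\|_\nu\end{bmatrix}.
\]
With $E:=\operatorname{diag}(0,1)$ we have $[A^\infty]=E/L_N$ and $[A]\le\mathsf{A}:=[A^N]+E/L_N$. Put $v_0:=3u_0^2-2\gamma u_0$ and $q:=6u_0-2\gamma$. For a function $f$, write $f^N:=\pi^Nf$ and $f^\infty:=f-f^N$.

\begin{lemma}\label{lem:bounds}
The bounds~\eqref{eq:bounds} hold with
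\begin{align*}
 Y&:=[A^N\oF(w_0)]+L_N^{-1}[(I-\pi^N)\oF(w_0)],\\
 Z&:=\bigl[\pi^N-A^N\bigl(\oL+\Gamma(u_0^N,v_0^N)\bigr)\bigr]+L_N^{-1}\|v_0^N\|_\nu E+\mathsf{A}\,C(u_0^\infty,v_0^\infty),\\
 W&:=[A^N\Gamma(0,q)]+L_N^{-1}\|q\|_\nu E+3r_2\mathsf{A}E .
\end{align*}
\end{lemma}

Every vector and matrix whose norm occurs here has finitely many nonzero entries.

\begin{proof}
The bound $Y$ follows from $A=A^N+A^\infty$. For $Z$, note that $A^\infty\oL=I-\pi^N$, and that $A^\infty$ annihilates $\beta$ and $\partial_ju_0^N$. Hence
\[
 DT(w_0)=\pi^N-A^N\bigl(\oL+\Gamma(u_0^N,v_0^N)\bigr)-A^\infty\Gamma(0,v_0^N)-A\,\Gamma(u_0^\infty,v_0^\infty),
\]
and we bound the terms separately. For $W$, let $z:=u-u_0$. Then $3u^2-2\gamma u-v_0=qz+3z^2$, so
\[
 DT(w_0)-DT(w)=(A^N+A^\infty)\,\Gamma(0,q)\,\Gamma(0,z)+3A\,\Gamma(0,z^2).
\]
Now use $[\Gamma(0,z)]\le\|z\|_\nu E$ and $[\Gamma(0,z^2)]\le r_2\|z\|_\nu E$.
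\end{proof}

\subsection{Invertibility of \texorpdfstring{$M$}{M}}

In~\cite{BB} the matrix $M$ is enclosed with interval arithmetic. Lemma~\ref{lem:matrices} gives a criterion that can be checked by hand.

\begin{lemma}\label{lem:M}
Let $\kappa:=\max_j\pi/(d_j(\nu_j-1))$. If the hypotheses of Theorem~\ref{th:existence} hold and $\kappa r_2<g$, then $M$ is invertible.
\end{lemma}

\begin{proof}
Let $\alpha\in\R^2$ be a Euclidean unit vector and let $\partial_\alpha:=\alpha_1\partial_1+\alpha_2\partial_2$. For large $K$ we have $B_K(\alpha,0)=(0,\partial_\alpha u_0)$, so $\|\partial_\alpha u_0\|_2\ge g$ by Lemma~\ref{lem:matrices}. Bernoulli's inequality gives
\[
 |\tilde n|\le\kappa\sum_j|n_j|(\nu_j-1)\le\kappa\,\nu_1^{|n_1|}\nu_2^{|n_2|},
\]
so $\|\partial_\alpha(\tu-u_0)\|_2\le\kappa r_2$. Therefore
\[
 \alpha^TM\alpha=(\partial_\alpha u_0,\partial_\alpha\tu)\ge\|\partial_\alpha u_0\|_2\bigl(\|\partial_\alpha u_0\|_2-\kappa r_2\bigr)>0 . \qedhere
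\]
\end{proof}

\section{Results}\label{sec:results}

Let $\mu=0.25$ and $\gamma=1.6$, and take $u_0$ and $A^N$ from the four computations in~\cite[Section~5]{BB}. Their parameters are listed below. The fourth is the pattern of Theorem~\ref{th:intro}.
\[
\begin{array}{c|cccccc}
 \text{Theorem in \cite{BB}}&d_1=d_2&\nu_1=\nu_2&N_1=N_2&r^T&p&g_0\\ \hline
 5.1&7&1.1&10&(5\times10^{-8},\,5\times10^{-8})&2&9.49\times10^{-2}\\
 5.2&12&1.09&20&(10^{-10},\,10^{-8})&2&7.02\times10^{-3}\\
 5.3&9&1.1&13&(10^{-9},\,6\times10^{-8})&6&1.22\times10^{-2}\\
 5.4&15&1.08&27&(4\times10^{-9},\,4\times10^{-9})&3&2.34\times10^{-3}
\end{array}
\]
For each row, we use three finite facts established by the interval arithmetic computation reported there.
\begin{enumerate}
\item The quantities $Y,Z,W$ of Lemma~\ref{lem:bounds} satisfy~\eqref{eq:radii} for some $\chi>0$ and $\theta<1$.
\item The matrix $A^N$ has exactly $p$ negative eigenvalues.
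\item For these $\chi$ and $\theta$, the number~\eqref{eq:gap} is at least $g_0$.
\end{enumerate}

To match the notation, the entries of $Y$, of $Z$ and of the nonzero column of $W$ are the numbers $Y^{[i]}$, $Z_j^{[i]}$ and $W_{22}^{[i]}$ of~\cite[Section~4.2]{BB}. (There $W$ contains a radius $r_2^*\ge r_2$, which can only enlarge it.) The computation verifies the first inequality in~\eqref{eq:radii}. It verifies the second, with weights $\xi$ and a constant $\delta<1$, after adding a nonnegative matrix $Z_Q$ to $Z+r_2W$. Dropping $Z_Q$ preserves this inequality, so we may take $\chi=\xi$ and $\theta=\delta$, and then~\eqref{eq:gap} is exactly the expression that is evaluated in~\cite{BB} for the gap. The number $p$ is found there with Gershgorin discs. It is printed for the first row, and for the other rows $p-2$ is reported as the number of unstable directions.

\begin{theorem}\label{th:four}
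For each row of the table, \eqref{eq:SH} has a real stationary solution $\tu$ with $\|\tu-u_0\|_\nu\le r_2$, which is locally unique up to translations. The nullspace of $DF(\tu)$ has the basis $\partial_1\tu,\partial_2\tu$, and all nonzero eigenvalues have modulus at least $g_0$. The Morse indices are $0$, $0$, $4$ and $1$, respectively. The first two solutions are stable with asymptotic phase and the last two are unstable.
\end{theorem}

\begin{proof}
By fact~1 and Lemma~\ref{lem:bounds}, Theorem~\ref{th:existence} applies. In every row $\kappa\le\pi/0.7<5$, so $\kappa r_2<3\times10^{-7}<g_0\le g$, and $M$ is invertible by Lemma~\ref{lem:M}. Lemma~\ref{lem:unfolding} gives existence and local uniqueness. Theorem~\ref{th:stability}, with facts~2 and~3, gives the spectral statements, and the dynamical ones follow as recalled in Section~\ref{sec:variational}.
\end{proof}

The last row is Theorem~\ref{th:intro}.

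\section{Conclusion}\label{sec:conclusion}

The contraction estimate~\eqref{eq:theta} already contains the Morse index, the nullspace and the spectral gap of the pattern. The proof of Theorem~\ref{th:stability} uses the border only through its Hermitian symmetry and its size, which equals the number of known null vectors. With $m$ translation directions and $m$ phase conditions, the same argument therefore gives the index $p-m$. It does rely on discrete spectrum and on truncations that commute with the approximate inverse, so it does not apply as it stands to the localized patterns of~\cite{Blanco}.

\end{document}
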